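\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hol}{\mathrm{Hol}}

\begin{document}

\title[The Arveson--Douglas problem over the polydisc]{M\"obius systems and the Arveson--Douglas problem for quotient modules over the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polydisc version of the Arveson--Douglas conjecture asks which polynomial ideals give essentially normal quotients of the Hardy module $H^2(\D^n)$. The answer is known for homogeneous ideals, and Guo, Wang and Zhu recently found it for $n=2$. We solve the problem for every $n$, for arbitrary polynomial submodules of finite multiplicity, and for the Hardy and standard weighted Bergman modules at once. For an ideal, the quotient is essentially normal if and only if each coordinate function is asymptotically constant, modulo the ideal, on hyperbolic balls tending to the boundary. This forces the zero set to have dimension at most one. It reduces to a count of zeros on all but finitely many faces of the polydisc, and for $n\geq3$ the remaining faces can decide the answer. We also show that distinguished quotients of the Hardy module have weak trace class commutators in every dimension, while no Schatten exponent serves for all essentially normal quotients of $H^2(\D^5)$. The main tool is a Bessel estimate for powers of M\"obius transformations, analogous to the Riesz base lemma of Hou and Jiang.
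\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A central aim of multivariable operator theory is to read the properties of a commuting tuple from the geometry of the equations that it satisfies. Let $H$ be a Hilbert space of holomorphic functions on a domain in $\C^n$, and let $M$ be a submodule of $\C[z]^r$, where $\C[z]=\C[z_1,\dots,z_n]$. Denote by $[M]$ its closure in $H\otimes\C^r$, and by $Q$ the orthogonal projection onto $\cQ=[M]^{\perp}$. With $T_f$ denoting multiplication by $f$, put
\[
S_j=QT_{z_j}|_{\cQ},\qquad j=1,\dots,n.
\]
The quotient module $\cQ$ is \emph{essentially normal} if all the commutators $[S_i^*,S_j]$ are compact. It is \emph{$p$-essentially normal} if they lie in the Schatten $p$-class.

On the unit ball, W.~Arveson \cite{Arv} conjectured that homogeneous submodules always have essentially normal quotients. R.~Douglas \cite{Dou} predicted that every $p$ above the dimension of the zero variety is admissible. The homogeneous conjecture has now been proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1}; see \cite{DFT2} for polynomial submodules.

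On the polydisc $\D^n$ with $n\geq2$, the Hardy module itself is not essentially normal, and the question becomes one of classification: \emph{for which $M$ is the quotient essentially normal?} Douglas and Misra \cite{DM} found that in two variables the answer is positive for the ideal generated by $(z_1-z_2)^2$ and negative for the one generated by $z_1^2$. Clark \cite{Cl} treated the varieties $B_1(z_1)=\dots=B_n(z_n)$ given by finite Blaschke products. Homogeneous ideals were classified by Guo and P.~Wang \cite{GW} in two variables, and by P.~Wang and Zhao \cite{WZ} in any number of variables. Weighted Bergman modules over the bidisc were studied in \cite{GWZh}. Most recently, Guo, P.~Wang and Zhu \cite{GWZ} classified all ideals for $H^2(\D^2)$, by a condition on the greatest common divisor of the ideal. They also proved the singular value estimate $O(1/k)$ for commutators on distinguished quotients of $H^2(\D^2)\otimes\C^r$. To our knowledge, no criterion for general ideals was known when $n\geq3$. In that range a curve is no longer given by one equation, and it can reach faces of the polydisc on which several coordinates are unimodular and others are free.

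We settle the classification problem for all $n$ and $r$. Our main estimate has an analogue in the work of Hou and Jiang \cite{HJ} on similarity of holomorphic vector bundles. They show that the powers of a finite Blaschke product, multiplied by Cauchy kernels and normalized by the weight, form a Riesz base in every weighted Hardy space of polynomial growth. Their upper estimate begins in the classical Hardy space, moves along the scale of weights by differentiation, and then reaches the intermediate weights by comparison. The base intertwines a multiplication operator with a simple model.

We use their differentiation step in estimating the powers of all M\"obius transformations simultaneously. The result is a Bessel system, which allows us to add up errors made independently at all points of the polydisc. It intertwines $S_j$ with a normal operator, up to a small essential norm, as soon as $z_j$ is locally almost constant modulo $M$. Putnam's inequality then gives essential normality.

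Section 2 introduces the spaces and the boundary limits of a module, and states the results. Section 3 contains the proofs. Section 4 gives applications, and examples of the behaviour that first appears in three variables.

\section{Statement of the main theorems}

Throughout, $n\geq2$ and $r\geq1$. The letter $C$ denotes constants whose value may change.

\subsection{Weighted spaces on the polydisc}

For $\nu\geq1$, let $H_\nu$ be the space on $\D$ with reproducing kernel $(1-z\overline w)^{-\nu}$. Thus $\|z^m\|^2=m!/(\nu)_m$, where $(\nu)_m=\nu(\nu+1)\cdots(\nu+m-1)$. This is the Hardy space for $\nu=1$ and a weighted Bergman space for $\nu>1$. For real $\sigma$, let $\cD_\sigma$ be the space with norm
\[
\|f\|_\sigma^2=\sum_{m\geq0}(m+1)^{2\sigma}|\widehat f(m)|^2 .
\]
These spaces have polynomial growth in the sense of \cite{HJ}, and $H_\nu=\cD_{(1-\nu)/2}$ with equivalent norms.

For $\nu\in[1,\infty)^n$ put $H_\nu=H_{\nu_1}\otimes\dots\otimes H_{\nu_n}$, and let $\cQ_\nu(M)$ be the corresponding quotient module. We keep the notation $\cD_\sigma$, $\|\cdot\|_\sigma$ for the $n$-fold tensor power and for its vector and matrix valued versions. We fix
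\[
0<s<\frac1{2n},
\]
so that $\cD_s\subseteq H^2(\D^n)\subseteq H_\nu$. On each of these spaces, a function in $\Hol(\overline{\D}^n)$ is the limit of its Taylor polynomials in multiplier norm. Hence the closure of $M$ contains $\Hol(\overline{\D}^n)M$.

For $a\in\overline\D$ let $\varphi_a(z)=(a-z)/(1-\overline az)$ and $\delta=1-|a|^2$. If $|a|=1$, then $\varphi_a$ is the constant $a$. If $|a|<1$, then $\varphi_a$ is an involution, and
\begin{equation}\label{mob}
(1-\overline az)(1-\overline aw)=\delta\qquad\text{for } w=\varphi_a(z).
\end{equation}
Since $\|\varphi_a-a\|_s^2\leq C\delta^{1-2s}$, the map $a\mapsto\varphi_a$ is continuous from $\overline\D$ to $\cD_s$. For $a\in\overline{\D}^n$ we define $\varphi_a$ coordinatewise and write $\delta_j=1-|a_j|^2$. The hyperbolic balls of $\D^n$ are the sets
\[
\Delta(a,\rho)=\varphi_a(\rho\D^n),\qquad a\in\D^n,\quad 0<\rho<1.
\]

\subsection{Boundary limits of a module}

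A holomorphic $\C^r$-valued function is a \emph{section} of $M$ if each of its germs is a combination of elements of $M$ with holomorphic coefficients. A matrix function is called a section if its columns are sections. Put
\[
V=\{z\in\D^n:\ \{p(z):p\in M\}\neq\C^r\}.
\]
For an ideal, this is the zero set in $\D^n$.

Let $M^c\supseteq M$ consist of the elements of $\C[z]^r$ that are sections of $M$ on $\D^n$. Put $E=\C[z]^r/M^c$, and let $Z\subseteq\C^n$ be the support of $E$. Every associated prime of $E$ has a zero in $\D^n$. Indeed, such a prime is $(M^c:h)=\{q:qh\in M^c\}$ for some $h\notin M^c$, and if it had no zero in $\D^n$, then $h$ would be a section. In particular, every irreducible component of $Z$ meets $\D^n$. Also $Z\cap\D^n=V$.

The next two lemmas are standard consequences of flatness, and we include proofs for completeness. Presentations that are stable under normalized limits are also used on the ball in \cite{DFT1}.

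\begin{lemma}\label{closed}
Let $A_l\to A$, $B_l\to B$ and $f_l\to f$ be locally uniformly convergent sequences of holomorphic matrix and vector functions on an open set. Suppose that $A_lB_l=0$, and that every germ annihilated by $A$ is in the image of $B$. If each $f_l$ is locally in the image of $A_l$, then $f$ is locally in the image of $A$.
\end{lemma}

\begin{proof}
Fix a point $b$. We apply Cartan's theorem on privileged neighbourhoods \cite[Chapter II, Section D]{GR} to $A\oplus B$. It gives an arbitrarily small neighbourhood $U$ of $b$ with the following property: a bounded holomorphic $h$ on $U$ whose germ at $b$ is in the image of $A$ equals $Ag$ with $\|g\|\leq C\|h\|$, and the same holds for $B$. Here the norms are suprema over $U$. Put $\varepsilon_l=\|A_l-A\|+\|B_l-B\|$.

By Cartan's Theorem B on a polydisc containing $\overline U$, the equation $A_lg=f_l$ has a bounded solution $g$ on $U$. Write $Ag=Ag'$ with $\|g'\|\leq C(\|f_l\|+\varepsilon_l\|g\|)$. Then write $g-g'=Bh$ with $\|h\|\leq C(\|g\|+\|g'\|)$. The function
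\[
g-B_lh=g'+(B-B_l)h
\]
is another solution, of norm at most $C\|f_l\|+C\varepsilon_l\|g\|$. For large $l$, the infimum of the norms of the solutions is therefore at most $2C\|f_l\|$. Montel's theorem gives a solution of $Ag=f$ on $U$.
\end{proof}

Let $\cP_k$ be the space of polynomials of degree at most $k$ in each variable, and put $M_k=M\cap\cP_k^r$. Let $\cX$ be the set of sequences $L=(L_k)_{k\geq0}$ of subspaces $L_k\subseteq\cP_k^r$ such that
\[
\cP_1L_k\subseteq L_{k+1},\qquad \dim L_k=\dim M_k .
\]
It is closed in a product of Grassmannians, so it is compact and metrizable. The union of the $L_k$ is a submodule of $\C[z]^r$, which we also denote by $L$.

\begin{lemma}\label{flat}
There is $k_0$ such that $L_{k_0+k}=\cP_kL_{k_0}$ for all $L\in\cX$ and $k\geq0$. If $L^l\to L$ in $\cX$, then every locally uniform limit of sections of $L^l$ is a section of $L$.
\end{lemma}

\begin{proof}
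The graded ring $\bigoplus_k\cP_k$ is generated by $\cP_1$, so it is a quotient of a polynomial ring $R$. The elements of $\cX$ pull back to graded submodules of $R^r$ with one Hilbert function. Only finitely many monomial submodules have this Hilbert function (compare \cite{Mac}). Otherwise a sequence of distinct ones would converge degree by degree. The limit is finitely generated, so it would be contained in almost all of them, and hence equal to them. Gr\"obner bases now give a common bound $k_0$ for the degrees of generators.

Choose bases of $L^l_{k_0}$ that converge to a basis of $L_{k_0}$, and take them as the columns of matrices $A_l$ and $A$. Let the columns of $B$ generate the polynomial relations among the columns of $A$. They also generate the holomorphic relations, because rings of germs are flat over $\C[z]$. Choose $k$ so that $B$ has entries in $\cP_k$. On vectors with entries in $\cP_k$, the maps $A_l$ and $A$ all have rank $\dim M_{k_0+k}$. Their kernels therefore converge, which gives $B_l\to B$ with $A_lB_l=0$. Apply Lemma \ref{closed}.
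\end{proof}

In particular, every element of $[M]$ is a section of $M$ on $\D^n$.

For $a\in\D^n$, define a linear automorphism of $\cP_k^r$ by
\[
(\tau_a^kp)(w)=p(\varphi_a(w))\prod_{j=1}^n(1-\overline{a_j}w_j)^k .
\]
Then $M^a=(\tau_a^kM_k)_k$ belongs to $\cX$. Inside $\D^n$, a function $f$ is a section of $M$ if and only if $f\circ\varphi_a$ is a section of $M^a$. By \eqref{mob},
\begin{equation}\label{back}
g\circ\varphi_a\in\Hol(\overline\D^n)M\qquad\text{for every } g\in M^a.
\end{equation}

\begin{definition}
An element $L\in\cX$ is a \emph{boundary limit} of $M$ at $\zeta\in\partial\D^n$ if $M^{a_l}\to L$ for some sequence $a_l\to\zeta$ in $\D^n$. Here $\partial\D^n$ is the topological boundary.
\end{definition}

\begin{definition}
A \emph{face} is a set $F=\{c\}\times\D^{J^c}$, where $J$ is a nonempty proper subset of $\{1,\dots,n\}$ and $c\in\T^J$. Let $M^c|_F$ be the module obtained from $M^c$ by setting $z_J=c$. The face is \emph{simple} if for each $j\notin J$ there is a normal contraction $\Lambda$ on $\C^r$ such that the matrix function $z_j-\Lambda$ is a section of $M^c|_F$ on $F$.
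\end{definition}

For an ideal, a face $F$ is simple exactly when $M^c|_F$ has at most one zero in $F$, counted with multiplicity.

\subsection{Main results}
\mbox{}

\medskip
\noindent\textbf{Main Theorem. (Classification)}
{\itshape Let $M$ be any submodule of $\C[z]^r$ and let $\nu\in[1,\infty)^n$. The following are equivalent.
\begin{enumerate}
\item The quotient $\cQ_\nu(M)$ is essentially normal.
\item For every $j$ and every $0<\rho<1$,
\[
\lim_{a\to\partial\D^n}\ \inf_{\Lambda,P}\ \sup_{z\in\Delta(a,\rho)}\|z_j-\Lambda-P(z)\|=0 .
\]
Here $\Lambda$ runs over the normal contractions on $\C^r$, and $P$ over the $r\times r$ matrices with columns in $M$.
\item For every $\zeta\in\partial\D^n$, every boundary limit $L$ at $\zeta$ and every $j$, there is a normal contraction $\Lambda$ such that $\varphi_{\zeta_j}(w_j)-\Lambda$ is a section of $L$ on $\D^n$.
\end{enumerate}
In particular, essential normality does not depend on $\nu$.}
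\medskip

For an ideal, $\Lambda$ is just a constant. Condition (3) is automatic for those $j$ with $|\zeta_j|=1$. The next theorem evaluates the criterion outside finitely many faces.

\medskip
\noindent\textbf{Theorem A. (Geometric form)}
{\itshape
\begin{enumerate}
\item If every face that meets $\overline V$ is simple, then $\cQ_\nu(M)$ is essentially normal.
\item If $\cQ_\nu(M)$ is essentially normal, then $\dim V\leq1$, and all but finitely many of the faces that meet $\overline V$ are simple. Each exceptional face has $|J|\geq2$.
\end{enumerate}}
\medskip

Section 4 shows that neither implication can be reversed for $n=3$. Since $\dim V\leq 1$, the analogue of Douglas's prediction would be $p$-essential normality for all $p>1$. This holds in the distinguished case and fails in general.

\medskip
\noindent\textbf{Theorem B. (Schatten classes)}
{\itshape Consider the Hardy module, $\nu=(1,\dots,1)$.
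\begin{enumerate}
\item If $\overline V\cap\partial\D^n\subseteq\T^n$, then the $k$-th singular value of each $[S_i^*,S_j]$ is $O(1/k)$.
\item For every $1\leq p<\infty$ there is a union of two smooth rational curves in $\C^5$ whose ideal has a quotient that is essentially normal but not $p$-essentially normal.
\end{enumerate}}

\section{Proofs of the main theorems}

Subsection \ref{s31} proves the Bessel estimate. It accepts errors measured in $\cD_s$, so Subsection \ref{s32} shows that sections can be approximated in that norm. Subsection \ref{s33} deals with the essential spectrum, and Subsection \ref{s34} completes the proofs.

\subsection{A Bessel system of M\"obius powers}\label{s31}

We first work in one variable. Fix $\nu\geq1$ and an integer $N>\nu+2$, and put $\psi_a(z)=(1-\overline az)^{-N}$. Let $X$ and $Y$ be independent beta random variables with parameters $(\nu,N-\nu)$ and $(1,N-1)$. Let $\mu$ be the rotation invariant probability measure on $\D$ under which $|a|^2$ is distributed as $XY$. Then
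\begin{equation}\label{mu}
\int|a|^{2m}\,d\mu=\frac{(\nu)_m\,m!}{(N)_m^2},\qquad \mu\{\delta\leq t\}\leq Ct^{2N-\nu-1}.
\end{equation}
The inequality holds because $1-XY\leq t$ implies both $1-X\leq t$ and $1-Y\leq t$. For a compactly supported function $a\mapsto g_a$ in $L^2(\mu;\cD_s)$, define
\begin{equation}\label{Phi}
\Phi g=\int\psi_a\cdot(g_a\circ\varphi_a)\,d\mu(a).
\end{equation}

\medskip
\noindent\textbf{Key Lemma.}
{\itshape The family
\[
\left\{\frac{1}{(1-\overline az)^N}\,\frac{\varphi_a(z)^m}{(m+1)^s}:\ a\in\D,\ m=0,1,2,\dots\right\}
\]
is a Bessel system in $H_\nu$ with respect to $\mu$ and counting measure. That is, $\Phi$ extends to a bounded operator from $L^2(\mu;\cD_s)$ to $H_\nu$. Its restriction $\Phi_0$ to $L^2(\mu)$, the subspace where each $g_a$ is constant, is a co-isometry.}

\begin{proof}
We have $\langle f,\psi_a\rangle=\sum_m\widehat f(m)a^m(N)_m/(\nu)_m$. By \eqref{mu}, the norm of this function in $L^2(\mu)$ equals the norm of $f$. This proves the last assertion.

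Put $t=t_k=2^{-k}$ and $A_k=\{a:t/2<\delta\leq t\}$ for $k\geq0$. Let $\Phi_k$ be the part of \eqref{Phi} coming from $A_k$. Write $\sigma_0=(1-\nu)/2$ and
\[
\|g\|_{k,\sigma}^2=\int_{A_k}\|g_a\|_\sigma^2\,d\mu .
\]

\smallskip
\noindent\textbf{Step 1. The Hardy norm.}
Let $|z|=1$. By rotation invariance,
\[
\int_{A_k}|\psi_a(z)|\,d\mu\leq Ct^{1-N}\mu(A_k)\leq Ct^{N-\nu}.
\]
Also $|\psi_a(z)|\leq Ct^{1-N}|\varphi_a'(z)|$ for $a\in A_k$. The Cauchy--Schwarz inequality gives
\[
|\Phi_kg(z)|^2\leq Ct^{1-\nu}\int_{A_k}|\varphi_a'(z)|\,|g_a(\varphi_a(z))|^2\,d\mu .
\]
Integration over $\T$ yields $\|\Phi_kg\|_0\leq Ct^{\sigma_0}\|g\|_{k,0}$.

\smallskip
\noindent\textbf{Step 2. Raising the weight.}
As in \cite{HJ}, differentiation preserves the form of the system. By \eqref{mob}, $(\Phi_kg)'=\Phi_k\widetilde g$, where
\[
\widetilde g_a(w)=\delta^{-1}\bigl(N\overline a(1-\overline aw)g_a(w)-(1-\overline aw)^2g_a'(w)\bigr).
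\]
Step 1 therefore gives $\|\Phi_kg\|_1\leq Ct^{\sigma_0-1}\|g\|_{k,1}$. Interpolation of weighted $L^2$ spaces gives
\begin{equation}\label{up}
\|\Phi_kg\|_s\leq Ct^{\sigma_0-s}\|g\|_{k,s}.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Lowering the weight.}
Let $|z|=\rho\leq1-t$ and $a\in A_k$. The point evaluation estimate in $H^2$ shows that
\[
|g_a(\varphi_a(z))|\leq C\,(t(1-\rho))^{-1/2}\,|1-\overline az|\,\|g_a\|_0 .
\]
The mean of $|1-\overline az|^{1-N}$ over rotations of $a$, or of $z$, is at most $C(1-\rho)^{2-N}$. Arguing as in Step 1, we find that the mean of $|\Phi_kg|^2$ over $|z|=\rho$ is at most
\[
C\,\frac{\mu(A_k)(1-\rho)^{4-2N}}{t(1-\rho)}\,\|g\|_{k,0}^2
\leq Ct^{2\sigma_0}\Bigl(\frac t{1-\rho}\Bigr)^{2N-3}\|g\|_{k,0}^2 .
\]
For $\rho>1-t$ the mean is at most $Ct^{2\sigma_0}\|g\|_{k,0}^2$, by Step 1. Integrate against $(1-\rho)^{2\nu-1}d\rho$. Since $2N-3>2\nu$, we obtain
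\begin{equation}\label{down}
\|\Phi_kg\|_{-\nu}\leq Ct^{\sigma_0+\nu}\|g\|_{k,s}.
\end{equation}

\smallskip
\noindent\textbf{Step 4. Summation.}
This is the usual Littlewood--Paley argument. Put $\omega(x)=x^{2(s-\sigma_0)}+x^{-2(\nu+\sigma_0)}$. Since $-\nu<\sigma_0<s$, the sums $\sum_k1/\omega(t_k(m+1))$ are bounded uniformly in $m$. Apply the Cauchy--Schwarz inequality to each Taylor coefficient, and then use \eqref{up} and \eqref{down}:
\[
\Bigl\|\sum_k\Phi_kg\Bigr\|_{\sigma_0}^2
\leq C\sum_k\Bigl(t_k^{2(s-\sigma_0)}\|\Phi_kg\|_s^2+t_k^{-2(\nu+\sigma_0)}\|\Phi_kg\|_{-\nu}^2\Bigr)
\leq C\sum_k\|g\|_{k,s}^2 .\qedhere
\]
\end{proof}

Tensor products preserve both assertions. From now on $\mu$, $\psi_a$, $\Phi$ and $\Phi_0$ denote the products of the one-variable objects for $\nu_1,\dots,\nu_n$, and the functions take values in $\C^r$. By \eqref{back} and truncation to compact sets, every $g\in L^2(\mu;\cD_s)$ satisfies
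\begin{equation}\label{inM}
g_a\in M^a\ \text{ for almost all } a\quad\Longrightarrow\quad \Phi g\in[M].
\end{equation}

\subsection{Approximation of sections}\label{s32}

The density of zero-free ideals in the Hardy norm is a question that goes back to Douglas and Paulsen \cite{DP}; see \cite{NGN} for principal ideals and \cite{Ge} for two variables. We need density in the stronger norm of $\cD_s$, so we give a proof.

We use Berndtsson's division formula \cite{Be} in the following form. Fix $z\in\D^n$. Let $\phi,b_1,\dots,b_n$ be smooth functions of $a\in\D^n$ with $\phi+\sum_j(a_j-z_j)b_j=1$, and suppose that $|\phi|(1+|\overline\partial b|)^n\to0$ at $\partial\D^n$. Then, with $dv$ denoting Lebesgue measure,
\begin{equation}\label{Bern}
1=\frac{(n+1)!}{\pi^n}\int_{\D^n}\phi\,\det\Bigl(\frac{\partial b_j}{\partial\overline{a_k}}\Bigr)\,dv(a).
\end{equation}
In the language of \cite{An}, the integrand is the top component of the weight
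\[
\Bigl(\phi+\frac1{2\pi i}\sum_j\overline\partial b_j\wedge da_j\Bigr)^{n+1}.
\]
Every component of this weight contains the factor $\phi$, so the boundary terms on $\rho\D^n$ tend to zero as $\rho\to1$.

\begin{lemma}\label{dense}
An ideal $I\subseteq\C[z]$ without zeros in $\D^n$ is dense in $\cD_s$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{flat} to $I$. Let $\pi_a$ be the projection of $\cP_{k_0}$ onto $I^a_{k_0}$ that is orthogonal for the Hardy inner product. Then $(\pi_a1)(0)=\|\pi_a1\|^2$ is bounded below on $\D^n$. Otherwise all elements of some limit $L$ of the $I^a$ would vanish at $0$. But $1$ is a section of every $I^a$ on $\D^n$, and hence of $L$. Put
\[
q_a=\pi_a1/(\pi_a1)(0)\in I^a .
\]
Its coefficients are bounded smooth functions of $a$, rational in $a,\overline a$. Moreover,
\begin{equation}\label{der}
\delta_k\,\|\partial q_a/\partial\overline{a_k}\|\leq C .
\end{equation}
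To see this, note that $\tau_a=\tau_a^{k_0}$ is a tensor product of symmetric powers of bounded $2\times2$ matrices with determinants $-\delta_j$. For a real partial derivative $\partial$ in the variable $a_k$, the operator $X=(\partial\tau_a)\tau_a^{-1}$ is thus $O(1/\delta_k)$. Finally, $\partial\pi_a$ is the sum of $(1-\pi_a)X\pi_a$ and its adjoint.

Define
\[
\phi=q_a(w)\prod_j(1-\overline{a_j}w_j)^{2n+1}.
\]
Since $\phi=1$ at $w=0$, we can group its monomials to write $1-\phi=\sum_jw_jB_j(a,w)$. Substitute $w=\varphi_a(z)$ and put $b_j=\delta_j^{-1}(1-\overline{a_j}w_j)B_j$. By \eqref{mob}, $\phi+\sum_j(a_j-z_j)b_j=1$. For fixed $z$ we have
\[
\delta_k\,\partial w_k/\partial\overline{a_k}=w_k(a_k-w_k).
\]
Together with \eqref{der}, this shows that $\delta_j\delta_k\,\partial b_j/\partial\overline{a_k}$ is a polynomial in $w$ with bounded rational coefficients. Also $|\phi|\leq C_z\prod_j\delta_j^{2n+1}$. So \eqref{Bern} applies and gives
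\begin{equation}\label{rep}
1=\int_{\D^n}\Psi_a(z)\,\frac{dv(a)}{\prod_j\delta_j^2},\qquad
\Psi_a=\sum_\alpha c_\alpha(a)\prod_jw_j^{\alpha_j}(1-\overline{a_j}w_j)^{2n+1}.
\end{equation}
The sum is finite, and each $c_\alpha$ is bounded and rational in $a,\overline a$. Since $\Psi_a$ contains the factor $q_a\circ\varphi_a$, it belongs to $\Hol(\overline\D^n)I$.

Write $a_j=\rho_je^{i\theta_j}$, and let $F_\rho$ be the mean of $\Psi_a$ over $\theta$. It lies in the $\cD_s$-closure of $I$. By \eqref{rep}, it suffices to prove that $\|F_\rho\|_s\prod_j\delta_j^{-2}$ is integrable over $\rho\in[0,1)^n$. We have
\[
\widehat{F_\rho}(m)=\sum_\alpha\widehat{\gamma_\alpha}(m)\prod_j\widehat{h_{\alpha,j}}(m_j),
\]
where
\[
\gamma_\alpha(\theta)=c_\alpha(a)e^{i\alpha\cdot\theta},\qquad
h_{\alpha,j}(x)=\varphi_{\rho_j}(x)^{\alpha_j}\Bigl(\frac{\delta_j}{1-\rho_jx}\Bigr)^{2n+1}.
\]
On $\overline\D$ we have $|h_{\alpha,j}|+\delta_j|h_{\alpha,j}'|\leq C\delta_j^2|1-\rho_jx|^{-2}$. Integrating $h_{\alpha,j}$ over the circle of radius $1-1/(m_j+2)$, and its derivative over $\T$, we get
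\begin{equation}\label{hhat}
|\widehat{h_{\alpha,j}}(m_j)|\leq C\delta_j\min(y_j,1/y_j),\qquad y_j=(m_j+1)\delta_j .
\end{equation}

In any one variable $\theta_i$, the real and imaginary parts of $\gamma_\alpha$ are bounded trigonometric rational functions of bounded degree. They have a bounded number of intervals of monotonicity, so their total variation is bounded uniformly in all the other variables. Fix $\sigma$ with $ns<\sigma<1/2$. It follows that
\[
\sum_m(|m_i|+1)^{2\sigma}|\widehat{\gamma_\alpha}(m)|^2\leq C\qquad(i=1,\dots,n).
\]
With \eqref{hhat}, this gives $\|F_\rho\|_s\leq C\delta_i^{\sigma}\prod_j\delta_j^{1-s}$ for each $i$. The geometric mean of these $n$ bounds is $C\prod_j\delta_j^{1-s+\sigma/n}$. The required integrability follows from $\sigma/n>s$.
\end{proof}

\begin{corollary}\label{approx}
Let $L$ be any submodule of $\C[z]^r$. A polynomial section $h$ of $L$ on $\D^n$ belongs to the $\cD_s$-closure of $L$. In particular, $[M^c]=[M]$.
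\end{corollary}

\begin{proof}
By flatness of the rings of germs over $\C[z]$, the ideal $(L:h)$ has no zero in $\D^n$. Multiply an approximation of $1$ from this ideal by $h$.
\end{proof}

\subsection{Dimension and essential spectrum}\label{s33}

\begin{lemma}\label{dim}
Condition \textup{(2)} of the Main Theorem implies $\dim V\leq1$.
\end{lemma}

\begin{proof}
At a point $z\in V$, some unit vector is orthogonal to all the values $p(z)$, $p\in M$. For $\Lambda$ and $P$ as in (2), normality of $\Lambda$ therefore gives
\begin{equation}\label{spec}
\operatorname{dist}(z_j,\operatorname{spec}\Lambda)\leq\|z_j-\Lambda-P(z)\|\qquad(z\in V).
\end{equation}

Suppose that $Z$ has an irreducible component of dimension $e\geq2$. Let $Y$ be the set of regular points of this component at which each nonconstant coordinate has nonzero differential. It is a connected, unbounded manifold that meets $\D^n$. The relative boundary of $Y\cap\D^n$ is semialgebraic and disconnects $Y$, so it has real dimension $2e-1$. Hence it contains a piece $\Sigma$ of a real hypersurface on which $|z_j|=1$ exactly for $j$ in a fixed nonempty set $J$.

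Fix $i\in J$, and take local coordinates $(z_i,y)$ on $Y$ at a point $\zeta\in\Sigma$. Near $\zeta$ we have $\Sigma=\{|z_i|=1\}$. For $j\in J$, the function $z_j$ has constant modulus in $y$ along $\Sigma$. So $\partial z_j/\partial y$ vanishes on $\Sigma$, and hence near $\zeta$. Thus $z_J$ depends only on $z_i$. It follows that some $z_j$ with $j\notin J$ is nonconstant on the leaf $\{z_i=\zeta_i\}$.

Take $a_l\in Y\cap\D^n$ tending to $\zeta$, and restrict $y$ to a small fixed ball. The leaf through $a_l$ then lies in $V\cap\Delta(a_l,\rho)$, with $\rho<1$ independent of $l$. By (2) and \eqref{spec}, $z_j$ takes at most $r$ values on the limiting leaf. This is a contradiction.
\end{proof}

\begin{lemma}\label{area}
If $\dim V\leq1$, then the essential spectrum of each $S_j$ has area zero.
\end{lemma}

\begin{proof}
By Corollary \ref{approx}, we may assume $M=M^c$. No coordinate is a unimodular constant on a component of $Z$. Hence the points of $Z$ that have a unimodular coordinate form a semialgebraic set of real dimension at most one. Let $\Gamma$ be the image of this set under $z_j$, together with the finitely many $\lambda$ for which $z_j-\lambda$ is a zero divisor on $E$. Then $\Gamma$ has area zero. We show that $S_j-\lambda$ is Fredholm for $\lambda\notin\Gamma$.

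The module $E/(z_j-\lambda)E$ has finite support. It is annihilated by one-variable polynomials $q_i(z_i)$, $i=1,\dots,n$, without zeros on $\T$. In the variable $z_i$, let $F_i$ be Hermite interpolation at the zeros of $q_i$ in $\D$, and put $D_ih=(h-F_ih)/q_i$. These operators are bounded, $F=F_1\cdots F_n$ has finite rank, and
\[
h=\sum_iq_iD_iF_1\cdots F_{i-1}h+Fh .
\]
Write the scalar matrix $q_i$ as $(z_j-\lambda)A_i+P_i$, where $A_i$ and $P_i$ are polynomial matrices and $P_i$ has columns in $M$. Put $D=\sum_iA_iD_iF_1\cdots F_{i-1}$. Let $R$ be the ring of rational functions whose denominators have no zeros on $\overline\D^n$. For polynomial $h$,
\begin{equation}\label{div}
h\equiv(z_j-\lambda)Dh+Fh\pmod{RM}.
\end{equation}
Since $RM\subseteq[M]$, continuity gives $Q=(S_j-\lambda)QD+QF$. So the range of $S_j-\lambda$ has finite codimension.

Now let $h=(z_j-\lambda)f+p$, with $f$ polynomial and $p\in M$. By \eqref{div},
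\[
(z_j-\lambda)(f-Dh)\equiv Fh\pmod{RM}.
\]
Multiplication by $z_j-\lambda$ is injective on the localization $R^r/RM$ of $E$. The class of $f-Dh$ is therefore a linear function of $Fh$, which varies in a finite-dimensional space. Hence $\|Q(f-Dh)\|\leq C\|Fh\|$, and so $\|Qf\|\leq C\|h\|$. Taking the infimum over $p$ shows that $S_j-\lambda$ is bounded below.
\end{proof}

\subsection{Completion of the proofs}\label{s34}

\begin{proof}[\textbf{Proof of the Main Theorem}]
We add a fourth condition.
\begin{enumerate}
\item[(4)] For every $j$ and $\varepsilon>0$ there is a compact set $K\subseteq\D^n$ with the following property. For each $a\in\D^n\setminus K$ there are a normal contraction $\Lambda_a$ and a matrix $G_a$ with columns in $M^a$ such that
\[
\|\varphi_{a_j}(w_j)-\Lambda_a-G_a\|_s<\varepsilon .
\]
\end{enumerate}

\smallskip
\noindent\textbf{(2) implies (3).}
Let $a_l\to\zeta$ and $M^{a_l}\to L$. A diagonal argument gives $\rho_l\to1$, $\Lambda_l$ and $P_l$ such that $z_j-\Lambda_l-P_l\to0$ uniformly on $\Delta(a_l,\rho_l)$. We may assume that $\Lambda_l$ converges to a normal contraction $\Lambda$. Then $P_l\circ\varphi_{a_l}\to\varphi_{\zeta_j}-\Lambda$ locally uniformly on $\D^n$. Apply Lemma \ref{flat}.

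\smallskip
\noindent\textbf{(3) implies (4).}
Suppose that the required approximation fails at points $a_l\to\zeta\in\partial\D^n$. By compactness of $\cX$, we may assume $M^{a_l}\to L$. Take $\Lambda$ from (3). The matrix $\varphi_{\zeta_j}-\Lambda$ is a polynomial matrix times an invertible element of $\Hol(\overline\D^n)$. By Corollary \ref{approx}, it is within $\varepsilon/2$ in $\cD_s$ of a matrix with columns in some $L_k$. But $M_k^{a_l}\to L_k$, and $\varphi_{(a_l)_j}\to\varphi_{\zeta_j}$ in $\cD_s$. So the approximation is possible at $a_l$ for large $l$, a contradiction.

\smallskip
\noindent\textbf{(4) implies (2).}
The norm of $\cD_s$ dominates a multiple of the supremum on $\rho\D^n$. Compose with $\varphi_a$, use \eqref{back}, and approximate the holomorphic coefficients by polynomials.

\smallskip
\noindent\textbf{(4) implies (1).}
Fix $j$ and $0<\varepsilon<1$. The columns of $G_a$ have the form $\tau_a^kp$. When $p$ and $\Lambda_a$ are kept fixed, the strict inequality in (4) persists near $a$. Using a countable partition, we may thus take $\Lambda_a$ and $G_a$ to be Borel functions of $a$. Set $\Lambda_a=0$ on $K$. Multiplication by $\Lambda_a$ is a normal contraction $D$ on $L^2(\mu;\C^r)$.

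For $c\in L^2(\mu;\C^r)$, the identity $\varphi_a\circ\varphi_a=\mathrm{id}$ gives
\[
(T_{z_j}\Phi_0-\Phi_0D)c=\Phi g,\qquad g_a=(\varphi_{a_j}(w_j)-\Lambda_a)c(a).
\]
On functions supported in $K$ this operator is Hilbert--Schmidt. If $c$ vanishes on $K$, then \eqref{inM} allows us to subtract $G_ac(a)$ from $g_a$ without changing $Q\Phi g$. The Key Lemma then gives $\|Q\Phi g\|\leq C\varepsilon\|c\|$.

Thus the co-isometry $W=Q\Phi_0$ onto $\cQ_\nu(M)$ satisfies
\[
\|S_jW-WD\|_{\mathrm{ess}}\leq C\varepsilon,
\]
with $C$ independent of $\varepsilon$. Up to terms of essential norm $O(\varepsilon)$, we have $S_jS_j^*=WDD^*W^*$ and $S_j=WDW^*$. As $D$ is normal, $S_jS_j^*-S_j^*S_j$ is within $O(\varepsilon)$, in essential norm, of the positive operator
\[
WD^*(1-W^*W)DW^* .
\]
Letting $\varepsilon\to0$, we see that the image of $S_j^*$ in the Calkin algebra is hyponormal.

The spectrum of this image has area zero, by Lemmas \ref{dim} and \ref{area}. Putnam's inequality \cite{Pu} states that $\pi\|[T^*,T]\|\leq\operatorname{area}(\operatorname{spec}T)$ for hyponormal $T$. Hence the image of each $S_j$ is normal. These images commute, so Fuglede's theorem shows that every $[S_i^*,S_j]$ is compact.

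\smallskip
\noindent\textbf{(1) implies (3).}
We use limit operators, as in the theory of Toeplitz algebras \cite{Su}. The formula
\[
U_af=(f\circ\varphi_a)\prod_i\Bigl(\frac{\delta_i^{1/2}}{1-\overline{a_i}z_i}\Bigr)^{\nu_i}
\]
defines a self-adjoint unitary operator with $U_aT_fU_a=T_{f\circ\varphi_a}$. It tends weakly to zero as $a\to\partial\D^n$.

Let $a_l\to\zeta$ and $M^{a_l}\to L$. We may assume $|\zeta_j|<1$, and we write $\varphi=\varphi_{\zeta_j}(w_j)$. Consider the functionals that annihilate $L$ and are finite combinations of derivatives at a single point of $\D^n$. Let $\cN$ be the linear span of their representing vectors in $H_\nu\otimes\C^r$. By Krull's intersection theorem, $\cN^\perp$ consists exactly of the sections of $L$ in this space. The space $\cN$ is invariant under all $T_{z_i}^*$ and under $T=T_\varphi^*$. It is spanned by generalized eigenvectors of $T$ with eigenvalues in $\D$.

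Let $\Pi_l$ be the projection onto $U_{a_l}[M]$, and let $u\in\cN$. By Lemma \ref{flat}, each weak cluster point of $\Pi_lu$ is a section of $L$. Therefore $\|\Pi_lu\|^2=\langle\Pi_lu,u\rangle\to0$. The vectors $u_l=QU_{a_l}u$ thus satisfy $\|u_l-U_{a_l}u\|\to0$. They tend weakly to zero, and for $u,v\in\cN$,
\[
\langle u_l,v_l\rangle\to\langle u,v\rangle,\qquad \|S_j^*u_l-(Tu)_l\|\to0 .
\]
If $Tu=\overline\lambda u$, essential normality gives $\|(S_j-\lambda)u_l\|\to0$. For every $v\in\cN$, it follows that
\[
\langle(T-\overline\lambda)v,u\rangle=\lim_l\langle v_l,(S_j-\lambda)u_l\rangle=0 .
\]
So each generalized eigenvector is an eigenvector, and $\cN$ is the sum of the mutually orthogonal spaces $\cN_\lambda=\cN\cap\ker(T-\overline\lambda)$.

Each $\cN_\lambda$ is invariant under the $T_{z_i}^*$. Hence all Taylor coefficients of its elements lie in $Y_\lambda=\{u(0):u\in\cN_\lambda\}$. Expand $\prod_i(1-x_i)^{\nu_i}=\sum_\alpha\kappa_\alpha x^\alpha$. The identity
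\[
\langle u(0),v(0)\rangle=\sum_\alpha\kappa_\alpha\langle T_{z^\alpha}^*u,T_{z^\alpha}^*v\rangle
\]
is immediate for reproducing kernels, and follows on $\cN$ by differentiation. It shows that the subspaces $Y_\lambda\subseteq\C^r$ are mutually orthogonal.

Let $\Lambda$ be $\lambda$ on $Y_\lambda$, and zero on the orthogonal complement of their sum. This is a normal contraction, and $(T-\Lambda^*)u=0$ for all $u\in\cN$. Thus $(\varphi-\Lambda)\xi\in\cN^\perp$ for every $\xi\in\C^r$, which is (3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
(1) We verify condition (3) one face at a time. There is nothing to check at points of $\T^n$. Let $a_l\to\zeta\in F$ and $M^{a_l}\to L$. The maps $\varphi_{a_l}$ converge locally uniformly to $\varphi_\zeta:\D^n\to F$.

If $F$ misses $\overline V$, then for each $\rho$ the balls $\Delta(a_l,\rho)$ eventually miss $V$. By Lemma \ref{flat}, every holomorphic function is then a section of $L$.

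Suppose instead that $F$ is simple. By the same lemma, $p\circ\varphi_\zeta$ is a section of $L$ for each $p\in M^c$. Hence $\varphi_\zeta$ pulls sections of $M^c|_F$ back to sections of $L$. Apply this to $z_j-\Lambda$.

(2) Lemma \ref{dim} gives the dimension bound. Fix $J$. Let $Y=\C$ if $|J|=1$. Otherwise let $Y\subseteq\C^J$ be the Zariski closure of the projection of $Z$. In either case $\dim Y\leq1$. Put $R=\C[Y][z_{J^c}]$ and $E_Y=E\otimes_{\C[z]}R$, and choose an exact sequence
\[
R^{l_1}\xrightarrow{\ B\ }R^{l_0}\xrightarrow{\ A\ }R^r\longrightarrow E_Y\longrightarrow0
\]
in which the columns of $A$ are the images of generators of $M^c$.

Call $c\in Y$ exceptional if it is isolated or singular, or if its maximal ideal annihilates a nonzero element of $E_Y$. There are finitely many such points, since $E_Y$ has finitely many associated primes. When $|J|=1$ none of them is unimodular, because every associated prime of $E$ has a zero in $\D^n$. At any other point $c$, the local ring of $Y$ is a discrete valuation ring and $\operatorname{Tor}_1^{\C[Y]}(E_Y,\C_c)=0$. So the columns of $B(c,\cdot)$ generate the relations among the columns of $A(c,\cdot)$.

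Let $F$ be a face that meets $\overline V$ and lies over a non-exceptional point $c$. Take $a_l\in V$ converging to a point of $F$, and put $c_l=(a_l)_J\in Y$. For $j\notin J$, choose $\Lambda_l\to\Lambda$ and $P_l$ as in the proof that (2) implies (3). Then $P_l(c_l,\cdot)\to z_j-\Lambda$ locally uniformly on $\D^{J^c}$. Lemma \ref{closed}, applied to $A(c_l,\cdot)$ and $B(c_l,\cdot)$, shows that $z_j-\Lambda$ is a section of $M^c|_F$. Thus $F$ is simple.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B(1)}]
No face meets $\overline V$. By Theorem A, the quotient is essentially normal and $\dim V\leq1$. We may assume that $M=M^c$. We may also assume that the one-dimensional part $V_1$ of $V$ is nonempty, since otherwise the quotient is finite-dimensional. Let $\Pi$ be the projection onto the space $H'$ of functions independent of $z_1$. Then $1-S_1S_1^*=Q\Pi Q$ on the quotient, so we estimate the singular values of $Q\Pi$.

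Fix $i\geq2$. The map $z_i:V_1\to\D$ is proper, so it is a finite branched covering. Let $\lambda_1,\dots,\lambda_m$ be the values of $z_1$ on its fibre over $z_i$, counted with multiplicity. Their elementary symmetric functions $e_l(z_i)$ are bounded and holomorphic, and all $|\lambda_l|\to1$ as $|z_i|\to1$. Thus $B=e_m$ is a finite Blaschke product, and $e_l=B\overline{e_{m-l}}$ on $\T$. It follows that each $e_l$ is rational, with poles outside $\overline\D$.

Put $p=\prod_l(\lambda_l-z_1)$. Let $b(z_i)$ be a finite Blaschke product that vanishes at the isolated points of $V$. The numerator of $bp$ vanishes on $Z$, so some power of it annihilates $E$. After repeating the $\lambda_l$ and the zeros of $b$, we may assume that $T_{bp}$ has range in $[M]$.

For $k\geq2$, define
\[
\chi(x)=\frac{1+x+\dots+x^{k-1}}k,\qquad
g=1-\prod_l\bigl(1-\chi(z_1/\lambda_l)\bigr),\qquad \Theta_i=bB^k .
\]
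The polynomial $1-\chi(x)$ is divisible by $1-x$. By symmetry in the $\lambda_l$, we get $B^k(1-g)\in p\,\Hol(\overline\D^2)$. So $f-fg\in[M]$ for every $f\in\Theta_iH'$. On $\T$ we have $|\chi|\leq1$ and $\|\chi\|_0=k^{-1/2}$. For each $z_i\in\T$, the $L^2$ norm of $g$ in the variable $z_1$ is therefore at most $Ck^{-1/2}$. Hence
\[
\|Qf\|\leq\|fg\|\leq Ck^{-1/2}\|f\|\qquad(f\in\Theta_iH').
\]

The space $H'$ is the orthogonal sum of subspaces of $\Theta_2H',\dots,\Theta_nH'$ and of
\[
\mathcal K=\Bigl(\bigotimes_{i\geq2}(H^2\ominus\Theta_iH^2)\Bigr)\otimes\C^r .
\]
We have $\mathcal K\subseteq h^{-1}\cP_{Ck}^r$ for a polynomial $h$ without zeros on $\overline\D^n$. The Hilbert function of $E$ grows linearly, so $\dim Q\mathcal K\leq\dim Q\cP_{Ck}^r\leq C'k$. The singular values of $Q\Pi$ are thus $O(k^{-1/2})$.

By symmetry, every $1-S_iS_i^*$ has singular values $O(1/k)$. Essential normality now makes $S_i$ Fredholm, so the same estimate holds for $1-S_i^*S_i$. Finally,
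\[
[S_i^*,S_j]=S_i^*S_j(1-S_iS_i^*)-(1-S_i^*S_i)S_jS_i^* .\qedhere
\]
\end{proof}

In what follows, $x_j$ denotes the upper half-plane coordinate given by $z_j=(x_j-\mathrm i)/(x_j+\mathrm i)$.

\begin{proof}[\textbf{Proof of Theorem B(2)}]
Fix an odd integer $K\geq4p$ and a large number $R$. In the coordinates $(x_1,x_2,x_3,x_4,z_5)$, consider the curves
\begin{align*}
Z_1&:\quad(t,\ \mathrm i-t,\ t+2\mathrm i,\ 3\mathrm i-t,\ 1/2),\\
Z_2&:\quad(y^K+y+2\mathrm i,\ 3\mathrm i-y^K-y,\ y^K,\ \mathrm i-y^K,\ R/y).
\end{align*}
Each parameter runs through the Riemann sphere with the poles of the $z_j$ removed. The curves are smooth, since in each case one coordinate is a M\"obius function of the parameter. Let $M$ be the ideal of $Z_1\cup Z_2$. Both curves meet $\D^5$, so $M=M^c$.

\smallskip
\noindent\textbf{Step 1. Essential normality.}
The points of $Z_1\cap\overline\D^5$ with $t\neq\infty$ are those with $0\leq\operatorname{Im}t\leq1$. The boundary points among them lie in faces with $J=\{1\}$ or $J=\{2\}$.

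A point of $Z_2\cap\overline\D^5$ with $y\neq\infty$ satisfies
\[
|y|\geq R,\qquad 0\leq\operatorname{Im}y^K\leq1,\qquad |\operatorname{Im}y|\leq3 .
\]
For large $R$, such $y$ lie within the angle $\pi/(2K)$ of the real axis. There $y\mapsto y^K$ is injective, because $K$ is odd. There also $|\operatorname{Im}y|\leq|\operatorname{Im}y^K|\leq1$, so $\operatorname{Im}x_1$ and $\operatorname{Im}x_2$ lie in $[1,4]$. The boundary points in question therefore lie in faces with $J\subseteq\{3,4,5\}$. Each of $x_3,x_4,z_5$ determines $y$ on this set and has nonzero derivative. Hence every face is simple except $F_0=\{(1,1,1,1)\}\times\D$.

By the proof of Theorem A(1), it remains to check condition (3) for $j=5$ and $a_l\to\zeta\in F_0$. As in that proof, this is clear if for each $\rho$ the balls $\Delta(a_l,\rho)$ eventually miss $V$. So we may assume that the $a_l$ stay at bounded hyperbolic distance from one fixed curve. For each $\rho$, the imaginary parts of $x_1$ and $x_3$ are then uniformly bounded on $\Delta(a_l,\rho)$. The oscillation of $x_1-x_3$ on these balls is therefore uniformly bounded as well.

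Now $x_1-x_3$ equals $-2\mathrm i$ on $Z_1$. On $Z_2$ it equals $y+2\mathrm i$, which tends to infinity at $F_0$. Hence the balls eventually miss the other curve. If the nearby curve is $Z_1$, then $z_5-1/2$ is a section of $M$ on the balls. If it is $Z_2$, then
\[
z_5-\frac R{x_1-x_3-2\mathrm i}
\]
is a section there, and the fraction tends uniformly to zero. In both cases Lemma \ref{flat} gives (3).

\smallskip
\noindent\textbf{Step 2. The Schatten class.}
For large integers $l$, let $u_l$ and $v_l$ be the normalized reproducing kernels at the points of $Z_1$ and $Z_2$ with
\[
t=l+\mathrm i/2,\qquad y=(l+\mathrm i/2)^{1/K},
\]
using the principal root. They belong to the quotient. They are eigenvectors of $S_5^*$, with eigenvalues $1/2$ and $\lambda_l\to0$ respectively.

For normalized Hardy kernels at two points $x,x'$ of the half-plane, the squared modulus of the inner product is $4\operatorname{Im}x\operatorname{Im}x'/|x-\overline{x'}|^2$. Each of the first two coordinates thus contributes a factor comparable to $l^{-2/K}$, and the other three contribute factors comparable to $1$. Hence
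\[
\langle[S_5^*,S_5]v_l,v_l\rangle=\|(S_5-\overline{\lambda_l})v_l\|^2
\geq|\tfrac12-\lambda_l|^2\,|\langle u_l,v_l\rangle|^2\geq C^{-1}l^{-4/K}.
\]

The third tensor factors of the $v_l$ are the normalized kernels at the interpolating sequence $l+\mathrm i/2$, so their Gram matrix is bounded. The Gram matrix of $(v_l)$ is its Schur product with a positive matrix whose diagonal entries are $1$. So $(v_l)$ is a Bessel sequence. If $A=[S_5^*,S_5]$ were in the Schatten $p$-class, we would have
\[
\sum_l|\langle Av_l,v_l\rangle|^p\leq\sum_l\langle|A|^pv_l,v_l\rangle\leq C\operatorname{tr}|A|^p<\infty .
\]
This is impossible, because $4p/K\leq1$.
\end{proof}

\section{Remarks, applications and examples}

We first record the two situations in which there are no exceptional faces.

\begin{corollary}\label{old}
Suppose that $n=2$, or that $M$ is generated by homogeneous elements. Then $\cQ_\nu(M)$ is essentially normal if and only if every face that meets $\overline V$ is simple.
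\end{corollary}

\begin{proof}
For $n=2$, every face has $|J|=1$. In the homogeneous case, the rotations $z\mapsto e^{\mathrm i\theta}z$ would turn one exceptional face into infinitely many. Apply Theorem A.
\end{proof}

For ideals in the Hardy module, these are the cases classified in \cite{GWZ} and \cite{WZ}, stated in a different form. Corollary \ref{old} covers every finite multiplicity and every $\nu$. Theorem B(1) is due to \cite{GWZ} for $n=2$. It applies to Clark's varieties with arbitrary multiplicities, as follows.

\begin{corollary}
Let $B_1,\dots,B_n$ be nonconstant finite Blaschke products, and suppose that $V\subseteq\{B_1(z_1)=\dots=B_n(z_n)\}$. Then every $\cQ_\nu(M)$ is essentially normal, and the Hardy quotient is $p$-essentially normal for all $p>1$.
\end{corollary}

\begin{proof}
If one coordinate of a point of $\overline V$ is unimodular, then all of them are.
\end{proof}

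The next two examples show that, from three variables on, counting zeros on faces does not decide essential normality.

\begin{example}
Let $M$ be the ideal of the curve $(x_1,x_2,z_3)=(t^2,t^3,t)$. We check the faces in turn.
\begin{itemize}
\item On a face with $3\in J$, the parameter $t$ is prescribed.
\item If $J=\{1\}$, at most one square root $t$ of a given real number has $\operatorname{Im}t^3>0$.
\item If $J=\{2\}$, at most one cube root $t$ of a given real number has $\operatorname{Im}t^2>0$.
\item If $J=\{1,2\}$ and $t\neq0$, then $t=x_2/x_1$.
\end{itemize}
All these zeros are simple. The face $\{x_1=x_2=0\}$ carries a double zero, so it is not simple, and it meets $\overline V$.

Nevertheless, the quotient is essentially normal. As before, it is enough to consider $a_l$ tending to this face at bounded hyperbolic distance from points of $V$ with parameters $t_l\to0$. The function $\log|x|$ is Lipschitz for the hyperbolic metric of the half-plane. So $|x_2/x_1|\leq C_\rho|t_l|$ on $\Delta(a_l,\rho)$. Since $z_3-x_2/x_1$ is a section of $M$ on $\D^3$, condition (3) holds with $\Lambda=0$.
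\end{example}

\begin{example}
Let $M$ be the ideal of the union of the curves
\[
(x_1,x_2,z_3)=(t,\mathrm it,0)\qquad\text{and}\qquad(x_1,x_2,z_3)=(t,-\mathrm it,1/2).
\]
Every face is simple except the two on which $x_1=x_2=0$ or $x_1=x_2=\infty$. Put $\eta=e^{\mathrm i\pi/4}$. The points $(l\eta,l\eta^3,0)$ and $(l\eta^3,l\eta,1/2)$ of $V$ tend to the boundary as $l\to\infty$, at constant hyperbolic distance from each other. By \eqref{spec}, condition (2) fails for $j=3$. So the quotient is not essentially normal.
\end{example}

\begin{remark}
Theorem B(2) rules out a common Schatten exponent. We have not determined whether each individual essentially normal quotient is $p$-essentially normal for some finite $p$.
\end{remark}

\end{document}
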